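\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{The optimal expansion in $SU(3)$ breaking for baryon magnetic moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a scheme of chiral perturbation theory for the octet magnetic
moments whose first order is the seven-parameter formula of linear $SU(3)$
breaking, and which converges at every loop order for all positive quark
masses. Its expansion parameter is an algebraic function of $m_s/\hat m$,
equal to $0.397$ at the physical point. For a Taylor series in the quark
masses the corresponding number is $15.8$ if the common meson mass is
$M_\pi$, and is never below $0.888$. For heavy baryons we prove that the new
scheme is optimal among all choices of symmetric point, path and variable:
the best possible parameter is $0.250$ at one loop and tends to $0.397$ as
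the number of loops grows.
(PACS 13.40.Em, 12.39.Fe, 11.30.Hv)
\end{abstract}

Flavor $SU(3)$ expresses the nine magnetic moments of the baryon octet
through two constants \cite{cg}, and five more are needed at first order in
the symmetry breaking \cite{okubo}. Bos, Chang, Lee, Lin and Shih \cite{bos}
found that these seven constants describe the data to $1.5\,\%$. They
proposed a version of chiral perturbation theory (ChPT) in which this
pattern survives to all loops: every meson propagates with one mass $M$, and
the breaking is expanded in a power series. They did not ask whether the
series converges. Our aim is to decide this, and to find the fastest
converging expansion that has the same first order.

Conventional ChPT gives large non-analytic corrections to the moments
\cite{cp,jlms}. Its behavior has since been improved by completing the fourth
order \cite{ms}, by cutting off the loops \cite{dhb}, and by using covariant
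baryons \cite{geng,xiao}. These studies judge convergence from the size of
the first few terms. The expansion about a symmetric point has meanwhile
become a tool of lattice QCD, where the average quark mass is held fixed
\cite{qcdsf,bick}. Bietenholz {\em et al.} \cite{qcdsf} noted, from one-loop
examples, that chiral singularities govern its large orders. Convergence
domains of one-loop functions for baryon masses were examined in
Ref.~\cite{lutz}. Ledwig, Pascalutsa and Vanderhaeghen \cite{lpv} assumed
that static baryon properties are analytic in the cut $M_\pi^2$ plane, and
checked this at one loop and for one two-loop integral. We know of no earlier
determination of the domain of analyticity at all loop orders, or of the best
expansion variable.

We work in the isospin limit with the most general chiral Lagrangian, in
dimensional regularization with minimal subtraction at a fixed scale. The
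baryons may be heavy or covariant, and the decuplet may be included. The
extended-on-mass-shell scheme of Refs.~\cite{geng,xiao} only redefines the
low-energy constants, so it is covered too. The propagators contain a common
octet mass and the lowest order meson masses,
\begin{equation}
M_\pi^2=2B\hat m,\qquad M_K^2=B(\hat m+m_s),\qquad 3M_\eta^2=4M_K^2-M_\pi^2 .
\label{gmo}
\end{equation}
All other quark mass terms are vertices. We write $m$ for the one further
mass that may occur in propagators. For covariant baryons it is the octet
mass, the decuplet mass being a fixed larger multiple of it. For heavy
baryons it is the decuplet--octet splitting. A star marks physical values,
with $m_s>\hat m$. Numbers refer to $M_{\pi*}=138$~MeV and $M_{K*}=495$~MeV,
which give $M_{\eta*}=566$~MeV.

By a {\em term} we mean the coefficient, in one of the nine moments, of a
monomial in the low-energy constants at a given number of loops. A
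{\em scheme} is a pair of power series $\hat m(w)$, $m_s(w)$, convergent for
$|w|<1$, which are equal at $w=0$, physical at some $w_*\in(0,1)$, and
positive on $[0,w_*]$. This allows any symmetric point, any analytic path, and
any variable along it, such as $\sqrt{m_s}$ or $\ln m_s$. A scheme is
{\em good through $L$ loops} if the Taylor series of every term with at most
$L$ loops converges for $|w|<1$. The error after order $N$ is then $O(r^N)$
for every $r>w_*$, so $w_*$ is the true expansion parameter. Let $\rho_L$ be
its infimum over such schemes.

In any scheme the order $w$ is a single insertion of the unit matrix or of
${\rm diag}(0,0,1)$ into an $SU(3)$ symmetric amplitude. It therefore has the
seven-parameter form of Ref.~\cite{bos}, to all loops. That form imposes just
one condition on the eight measured moments, Okubo's relation
\begin{equation}
2\sqrt3\,\mu_{\Sigma^0\Lambda}=\tfrac12(\mu_{\Sigma^+}+\mu_{\Sigma^-})
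+3\mu_\Lambda-2\mu_{\Xi^0}-2\mu_n .
\label{ok}
\end{equation}
With the data listed in Ref.~\cite{bos} it gives $1.48\,\mu_N$, against the
measured $(1.61\pm0.08)\,\mu_N$. The fit thus cannot distinguish between
schemes. They are distinguished by the following four results.

\medskip\noindent
(A) {\em Every term is holomorphic in the logarithms of
$M_\pi,M_K,M_\eta,m$ in the domain ${\cal T}$ where the phases of any two of
these masses differ by less than $\pi$.}

\medskip\noindent
(B) {\em On the line $M_\phi^2=M^2+u(M_{\phi*}^2-M^2)$, $\phi=\pi,K,\eta$,
the largest disc in which the series in $u$ of all terms converge has radius
$1/\rho(M)$, where}
\begin{equation}
\rho(M)=\max_\phi\frac{|M_{\phi*}^2-M^2|}{M^2}\ \ge\
\frac{M_{\eta*}^2-M_{\pi*}^2}{M_{\eta*}^2+M_{\pi*}^2}=0.888 .
\label{lin}
\end{equation}

\medskip\noindent
(C) {\em Let $s_0=\tan10^\circ/\tan20^\circ$, and set}
\begin{equation}
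M_\pi^2:M_K^2:M_\eta^2=4s^2(s+3):(s+1)^3:\tfrac43(3s+1),\qquad
s=s_0\Bigl(\frac{1-\zeta}{1+\zeta}\Bigr)^2 .
\label{map}
\end{equation}
{\em Hold fixed $m$ and any one geometric mean $\prod_\phi M_\phi^{p_\phi}$,
with $p_\phi\ge0$ and $\sum p_\phi=1$. Then $\zeta=0$ is a symmetric point,
$-1<\zeta<1$ covers all positive $m_s/\hat m$, and the series in $\zeta$ of
every term converges for $|\zeta|<1$. The physical point is
$\zeta_*=0.397$.}

\medskip\noindent
(D) {\em For heavy baryons $\rho_L$ is nondecreasing and tends to $\zeta_*$.
A scheme that is good to all loops and has $w_*=\zeta_*$ must have the mass
ratios (\ref{map}) with $\zeta=w$. Without the decuplet,}
\begin{equation}
\rho_1=\frac{\tau_*-\tau_0}{\tau_*+\tau_0}=0.250,\qquad
\tau=i\,\frac{K(\sqrt{1-k^2})}{K(k)},\qquad k=\frac{M_\pi}{2M_K},
\label{one}
\end{equation}
{\em where $K$ is the complete elliptic integral and $\tau_0$ is the value at
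$k=1/2$.}

\medskip
By (B), the expansion of Ref.~\cite{bos} converges at the physical point
$u=1$ if $M>M_{\eta*}/\sqrt2=400$~MeV, and diverges if $M<M_{\eta*}/\sqrt2$.
The splitting of the Hamiltonian quoted there corresponds to $M=M_{\pi*}$,
for which $\rho=15.8$. The minimum in Eq.~(\ref{lin}) is reached at
$M=412$~MeV, which is the lattice choice of fixed average quark mass. At
large orders that choice needs about $19$ orders for each decimal digit,
while the scheme (C) needs $2.5$.

We begin with the proof of (A). It uses the classical analogy between
Feynman graphs and electrical networks \cite{nak}, and the argument behind
the half-plane property of the Kirchhoff polynomial \cite{cosw}. Expand the
two- and three-point functions about zero photon momentum and the unperturbed
mass shell. The true poles are displaced from this point only by loops and
low-energy constants. Hence every term, including those of
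$\Sigma^0\to\Lambda$, is a finite sum of products of powers of the masses and
of Laurent coefficients, at $d=4$, of one-particle irreducible integrals at
this point. A meson or decuplet line between two irreducible parts gives only
an inverse power of a mass, and the octet poles are amputated.

With numerators and momentum derivatives included, these integrals are
combinations of
\begin{equation}
I=\int_0^\infty\prod_e d\alpha_e\prod_h d\ell_h\;
{\cal N}\,{\cal U}^{-d/2-j}\,e^{-\Phi},
\label{par}
\end{equation}
where ${\cal N}$ is a monomial and $j\ge0$ an integer. A relativistic line
$e$ of mass $M_e$ has the parameter $\alpha_e$, and a heavy baryon line $h$
has the Euclidean duration $\ell_h$. Regard $e$ as a conductance
$c_e=1/\alpha_e$. Prescribe real potentials $x$ at certain vertices, the
terminals, and let $P$ be the stationary value of $\sum_e c_e(\delta x_e)^2$
with respect to the other potentials. For covariant baryons the terminals are
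the two ends of the open baryon line, held at $0$ and $1$. For heavy baryons
they are all the vertices on that line, each held at its time. In these two
cases, respectively,
\begin{equation}
\Phi=\sum_e\alpha_eM_e^2-\frac{m^2}{P},\qquad
\Phi=\sum_e\alpha_eM_e^2+\frac P4+m\sum_{h\,\in\,{\rm decuplet}}\ell_h .
\end{equation}
The part containing $P$ is absent if there are fewer than two distinct
terminals. The polynomial ${\cal U}$ is $\prod\alpha_e$ times the determinant
of the network Laplacian with the terminals grounded for a heavy baryon
graph, and with one vertex grounded otherwise.

Now substitute $\alpha_e=y_e/M_e$, keep $y_e>0$, and let all the masses vary
in the right half-plane. Then ${\rm Re}\,c_e>0$. A grounded Laplacian has a
positive definite Hermitian part, so ${\cal U}\ne0$ and the stationary point
$x$ exists. Since $x-\bar x$ vanishes at the terminals, stationarity gives
$P=\sum c_e|\delta x_e|^2$. Consequently
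\begin{equation}
{\rm Re}\,P=\sum_e\frac{{\rm Re}\,M_e}{y_e}\,|\delta x_e|^2\ \ge\ P_0,
\label{dir}
\end{equation}
where $P_0$ is the minimum for the real conductances ${\rm Re}\,M_e/y_e$. We
claim that, for some $b>0$ depending on the graph and the masses,
\begin{equation}
{\rm Re}\,\Phi\ \ge\ b\Bigl(\sum_e y_e+\sum_h\ell_h\Bigr).
\label{pos}
\end{equation}

Take heavy baryons first. The bound by $\sum y_e$ is immediate from
Eq.~(\ref{dir}). By irreducibility, some path of meson lines joins a terminal
before $h$ to a terminal after it. Along this path
$\sum(y_e+|\delta x_e|^2/4y_e)\ge\sum|\delta x_e|\ge\ell_h$, which gives the
bound by each $\ell_h$.

For covariant baryons give the line $e$ the capacity ${\rm Re}\,M_e$. Every
cut between the terminals contains a baryon line and, by irreducibility, at
least one more line. Its capacity therefore exceeds ${\rm Re}\,m$. The
max-flow min-cut theorem provides a flow $J$ of strength ${\rm Re}\,m$ with
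$|J_e|<{\rm Re}\,M_e$ on every line. Then
\begin{equation}
{\rm Re}\,\frac{m^2}{P}\le\frac{({\rm Re}\,m)^2}{{\rm Re}\,P}
\le\frac{({\rm Re}\,m)^2}{P_0}\le\sum_e\frac{y_eJ_e^2}{{\rm Re}\,M_e}.
\end{equation}
The two sides of the first inequality differ by
$[{\rm Im}(m\bar P)]^2/(|P|^2\,{\rm Re}\,P)$. The last inequality is
Thomson's principle that the electrical current dissipates the least power.
This proves Eq.~(\ref{pos}). In particular ${\cal F}={\cal U}\Phi$ has no
zeros, and for positive masses $I$ converges when $d$ is sufficiently
negative.

To continue in $d$ we note that, for positive masses, ${\cal U}$ and
${\cal F}$ are polynomials with positive coefficients and fixed sets of
monomials. For ${\cal U}$ this is the matrix-tree theorem. For heavy baryons
its all-minors version \cite{chaiken} gives
${\cal U}P=\sum W_{ii'}(x_i-x_{i'})^2$, summed over pairs of terminals, with
nonnegative coefficients in $W_{ii'}$, and each $|x_i-x_{i'}|$ is a sum of
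durations. For covariant baryons ${\cal U}/P$ is the sum of
$\prod_{e\notin f}\alpha_e$ over the spanning two-forests $f$ that separate
the terminals. Choose for each $f$ a baryon line $e'$ that completes it to a
spanning tree $T$. The negative contribution of $f$ is compensated by
$M_{e'}^2\alpha_{e'}\prod_{e\notin T}\alpha_e$, because $M_{e'}\ge m$.
Different forests use different pairs $(T,e')$.

The integral over the common scale of all parameters gives $\Gamma(\omega)$
times a projective integral of
${\cal N}{\cal U}^{\omega-d/2-j}{\cal F}^{-\omega}$, with $\omega$ affine in
$d$. We apply geometric sector decomposition \cite{ku}; a related
continuation is given in Ref.~\cite{bfp}. The domain splits into finitely
many monomial images of the unit cube, which depend only on the monomials
present. On each cube, with coordinates $z$, ${\cal U}$ and ${\cal F}$ become
monomials times polynomials $\tilde{\cal U}$ and $\tilde{\cal F}$ whose
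constant terms are among the original coefficients.

We have shown that $\tilde{\cal U}\tilde{\cal F}\neq0$ inside the cube. At a
boundary point $z$ this product is a limit of zero-free holomorphic functions
of the masses, and it is positive for positive masses. By Hurwitz's theorem
it has no zeros there either. Each sector integral thus has the form
$\int\prod_i z_i^{\gamma_i(d)-1}dz_i\;g$, where $g$ is smooth on the closed
cube and holomorphic in $d$ and in the masses. The $\gamma_i$ are affine in
$d$ and independent of the masses. None is a nonpositive constant, because
$I$ converges for sufficiently negative $d$. Integration by parts now
continues $I$ meromorphically in $d$, with poles of bounded order at fixed
positions. Its Laurent coefficients are holomorphic when all masses have
positive real parts.

Finally, $I$ is homogeneous in the masses, with a degree $\delta$ affine in
$d$. At a point of ${\cal T}$ choose a complex $c$ that brings the phases of
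all $e^{-c}M_e$ into $(-\pi/2,\pi/2)$, and define
$I(M_e)=e^{c\delta}I(e^{-c}M_e)$. The allowed $c$ form a strip, on which the
right side is holomorphic and invariant under real shifts, hence constant.
This proves (A). The same proof applies to the octet masses and to two
flavors. For the nucleon mass and moment it establishes, at all loop orders,
the analyticity assumed in Ref.~\cite{lpv}, in fact for
$|\arg M_\pi^2|<2\pi$.

Next we show that the meson masses cannot vanish in a disc of convergence.
Let $O$ be the chirally invariant form of the magnetic operator
${\rm Tr}[\bar H\sigma^{\mu\nu}F_{\mu\nu}\{Q,H\}]$, with $H$ the octet field
and $Q$ the charge matrix. Let $X$ be the chiral invariant
${\rm Tr}[(v\cdot u)^2]$, with $v$ the baryon velocity and $u_\mu$ the axial
meson field. It begins with a multiple of
$\sum_{i=1}^8(v\cdot\partial\pi_i)^2$. For covariant baryons use
${\rm Tr}[u_\mu u^\mu]$ instead. Up to a polynomial, the one-loop term of the
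operator $XO$ is a nonzero multiple of
\begin{equation}
3M_\pi^4\ln M_\pi^2+4M_K^4\ln M_K^2+M_\eta^4\ln M_\eta^2 .
\label{tad}
\end{equation}
Suppose that this and the $M_\phi^2$ are holomorphic in a disc, and that
$M_\pi^2/M_\eta^2$ is not constant. If $M_\pi^2M_K^2M_\eta^2$ has zeros, take
one nearest to the center, and let $n_\phi$ be the order of $M_\phi^2$ there.
Single-valuedness around it requires
$3n_\pi M_\pi^4+4n_KM_K^4+n_\eta M_\eta^4\equiv0$. By Eq.~(\ref{gmo}) the
$M_\phi^4$ are three independent quadratic forms in $M_\pi^2$ and $M_\eta^2$.
So all $n_\phi$ vanish, a contradiction.

This bounds the radius in (B) by $1/\rho(M)$. Conversely, for
$|u|<1/\rho(M)$ all $M_\phi^2$ have positive real parts, and (A) applies. The
minimum of $\rho(M)$ lies at $2M^2=M_{\pi*}^2+M_{\eta*}^2$, and (B) follows.

For (C) we map a domain of analyticity conformally onto a disc, a method that
goes back to Ciulli and Fischer \cite{cf}. Solve Eq.~(\ref{gmo}) by
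\begin{equation}
M_\pi=2M_K\sin\theta,\qquad \sqrt3\,M_\eta=2M_K\cos\theta .
\end{equation}
Positive quark masses correspond to $0<\theta<\pi/2$, and the symmetric point
to $\theta=\pi/6$. Define the slit strip
\begin{equation}
{\cal D}=\{-\pi/2<{\rm Re}\,\theta<\pi\}\setminus
\bigl((-\pi/2,0]\cup[\pi/2,\pi)\bigr).
\end{equation}
Off the real axis $\tan\theta$ is never real, $\sin\theta$ is negative only
for ${\rm Re}\,\theta=-\pi/2$, and $\cos\theta$ only for
${\rm Re}\,\theta=\pi$, modulo $2\pi$. So no ratio of two meson masses meets
$(-\infty,0]$ on ${\cal D}$, and their phases differ by less than $\pi$. If a
geometric mean is held at a positive value, the phase $0$ of $m$ lies between
the meson phases. All of ${\cal D}$ is then mapped into ${\cal T}$.

The function $\xi=2\sin(2\theta/3-\pi/6)$ maps ${\cal D}$ one-to-one onto the
plane cut along $\xi\le-1$ and $\xi\ge1$. Therefore
\begin{equation}
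s=\frac{1+\xi}{1-\xi}=\frac{\tan(\theta/3)}{\tan(\pi/6-\theta/3)},\qquad
\zeta=\frac{\sqrt{s_0}-\sqrt s}{\sqrt{s_0}+\sqrt s}
\end{equation}
map it onto the plane cut along $s\le0$ and onto the unit disc, respectively.
The triple-angle formula gives $4\sin^2\theta=(1+\xi)^2(2-\xi)$ and
$4\cos^2\theta=(1-\xi)^2(2+\xi)$, which is Eq.~(\ref{map}). By (A) every term
is holomorphic for $|\zeta|<1$. At the physical point $\theta_*=0.13985$ and
$s_*=0.09027$, while $s_0=0.48445$. This gives $\zeta_*=0.397$ and proves
(C).

We turn to (D), starting at one loop. Here we use the principle that a
uniformizing variable is optimal \cite{cd}. By the argument following
Eq.~(\ref{tad}), in a scheme good through one loop $k^2=M_\pi^2/4M_K^2$ omits
the values $0$, $1$ and $\infty$. It thus lifts through the modular covering
$k^2=\lambda(\tau)$ to a map $\tau(w)$ of the disc into the upper half-plane.
Positivity of the masses on $[0,w_*]$ keeps $\tau$ on the imaginary axis,
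where it runs from $\tau_0=1.2793\,i$ to $\tau_*=2.1339\,i$. Schwarz's lemma
gives $w_*\ge(\tau_*-\tau_0)/(\tau_*+\tau_0)$.

For heavy octet baryons this bound is attained. A one-loop graph contains a
single chain of meson lines. Isospin, strangeness and charge conjugation
forbid a change of species along it. By homogeneity its integral is a power of
one $M_\phi$ times a polynomial in $\ln M_\phi$. Such functions are
holomorphic in any disc where the masses do not vanish. The scheme with $M_K$
fixed and $\tau=\tau_0(1+w)/(1-w)$ is therefore good through one loop, which
proves Eq.~(\ref{one}).

At higher orders new singularities appear, and we now show that they fill the
boundary of ${\cal D}$. Put $a=\pi$ on the part of the boundary with
${\rm Re}\,\theta<0$, and $a=\eta$ on the part with ${\rm Re}\,\theta>\pi/2$.
There $\kappa=M_a/M_K$ is negative. Call a boundary point {\em special} if
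$\kappa=-p/q$, where $q>1$ is a power of $3$ and the positive integer $p$ is
not divisible by $3$. Special points are dense in the boundary, and $\kappa$
is a local coordinate near each of them. The squared ratio of the third meson
mass to $M_K$ is $(4-\kappa^2)/3$ or $4-3\kappa^2$. At a special point this
fraction contains an odd power of $3$, so the ratio itself is not rational.

Fix a special point and put $n=p+q$. Let $V$ be a small disc around it in the
$\kappa$ plane, and let $V_+$ be an upper or lower half of $V$ that lies in
${\cal D}$. Let $\ln M_K$ be any holomorphic function on $V$. The general
Lagrangian contains the operators $c_1X^nO$ and $c_2X^n\,{\rm Tr}[\bar HH]$.
Let $A_n$ be the coefficient of $c_1c_2$ at $2n$ loops, the lowest order at
which it occurs. We claim that {\em $A_n$ cannot be continued holomorphically
from $V_+$ to the special point.}

The graphs of $A_n$ have just these two vertices, separated by a time $t$,
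and the two time orderings are equal. Each real meson field occurs an even
number of times in $X^n$, and self-contractions remove fields in pairs. So an
even number $2\nu_\phi$ of mesons of each species is exchanged. Apart from a
nonzero constant factor and local terms,
\begin{equation}
A_n=\int_0^\infty dt\sum_{1\le|\nu|\le n}C_\nu\prod_\phi G_\phi(t)^{2\nu_\phi},
\qquad G_\phi(t)=\frac{d^2}{dt^2}\,\frac{M_\phi K_1(M_\phi t)}{4\pi^2t},
\label{ban}
\end{equation}
where $|\nu|=\sum\nu_\phi$, $K_1$ is the modified Bessel function, and
$G_\phi$ is written for $d=4$. The $C_\nu$ and the local terms are
polynomials in the masses and renormalized tadpoles. For $|\nu|=n$ the
$C_\nu$ simply count contractions and are positive constants.

By homogeneity we may measure masses in units of $(M_aM_K)^{1/2}$. The
logarithm of the renormalization scale then becomes a holomorphic function on
$V$, and $M_a=\kappa^{1/2}$ and $M_K=\kappa^{-1/2}$ have positive real parts
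on $V_+$. The identity
\begin{equation}
\sin({\rm Re}\,\theta)\sin\theta+\cos({\rm Re}\,\theta)\cos\theta
=\cosh({\rm Im}\,\theta)
\end{equation}
shows that on $V_+$ the third mass is a positive combination of these two.
Hence Eq.~(\ref{ban}) holds on $V_+$.

For $t<1$ the $d$-dimensional propagators can be expanded in convergent
series of powers of $t$ and integrated term by term. The renormalized result
is entire in the $\ln M_\phi$, as are the $C_\nu$ and the local terms. All of
these are holomorphic on $V$. For $t>1$ we may set $d=4$. The asymptotic form
of $K_1$ shows that the integral with index $\nu$ is a nonvanishing
holomorphic factor times
\begin{equation}
R_\nu=\int_1^\infty dt\;t^{-3|\nu|}e^{-S_\nu t}\,[1+O(1/t)],\qquad
S_\nu=2\sum_\phi\nu_\phi M_\phi .
\end{equation}
The remainder is holomorphic in $\kappa$ and $t$, and is $O(1/t)$ uniformly
for $\kappa\in V$ and $|\arg t|\le\pi/4$. By Cauchy's estimate its $\kappa$
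derivatives are also $O(1/t)$ near the special point.

At the special point ${\rm Re}\,S_\nu\ge0$. If $S_\nu\ne0$ there, tilting the
contour by at most $\pi/4$ restores exponential decay, and $R_\nu$ is
holomorphic nearby. Since the third mass ratio is not rational and $p,q$ are
coprime, the only index with $S_\nu=0$ is $\nu_a=q$, $\nu_K=p$. It has
$|\nu|=n$, so $C_\nu>0$, and $S_\nu=2\kappa^{-1/2}(q\kappa+p)$ has a simple
zero. Approach it from $V_+$ along $\kappa=-p/q\pm i\beta$, $\beta\to0^+$.
Then $S_\nu=2q^{3/2}p^{-1/2}\beta+O(\beta^2)$, and
\begin{equation}
\frac{d^{3n}R_\nu}{d\kappa^{3n}}
=\Bigl(-\frac{dS_\nu}{d\kappa}\Bigr)^{3n}\frac{e^{-S_\nu}}{S_\nu}
+O\Bigl(\int_1^\infty\frac{dt}{t}\,e^{-t\,{\rm Re}\,S_\nu}\Bigr).
\end{equation}
The first part grows as $1/\beta$ and the second at most as $\ln(1/\beta)$.
This proves the claim.

We can now finish the proof of (D). By definition $\rho_L$ is nondecreasing,
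and by (C) it is at most $\zeta_*$. Take any sequence of schemes, the $L$th
being good through $L$ loops, whose physical points $w_L$ tend to some
$w_\infty<1$. The meson masses have no zeros, so
$e^{i\theta}=(\sqrt3M_\eta+iM_\pi)/2M_K$ defines holomorphic functions
$\theta_L(w)$ on the unit disc. They omit the values $0$ and $\pi/2$, and
satisfy $\theta_L(0)=\pi/6$ and $\theta_L(w_L)=\theta_*$. By Montel's theorem
a subsequence converges locally uniformly to a function $\theta_\infty$. It
is not constant, since $\theta_\infty(w_\infty)=\theta_*$.

Suppose that $\theta_\infty$ leaves ${\cal D}$. Then the component $W$ of
$\theta_\infty^{-1}({\cal D})$ that contains $0$ has a boundary point inside
the disc. Locally $\theta_\infty$ is a power map and ${\cal D}$ is a finite
union of sectors. So the boundary of $W$ contains an arc that is mapped onto
a boundary segment of ${\cal D}$. Choose a point of this arc where
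$\theta_\infty'\ne0$ and $\theta_\infty$ is special. An inverse branch of
$\theta_\infty$ exists near the closure of a small disc $V$, and it maps a
half-disc $V_+$ into $W$. Join $0$ to a point $w_1$ of the image of $V_+$ by
a path in $W$.

For large $L$ the function $\theta_L$ also maps this path into ${\cal D}$,
sends $w_1$ into $V_+$, and has an inverse branch on $V$ through $w_1$. Along
the path the sum of the series of $A_n$ coincides with the function given by
(A). For $L\ge2n$ this sum is holomorphic in the whole unit disc. Composing
it with the inverse branch continues $A_n$ from $V_+$ to $V$, which we have
shown to be impossible.

Thus $\theta_\infty$ stays in ${\cal D}$, and $\zeta(\theta_\infty(w))$ maps
the unit disc into itself and fixes $0$. Schwarz's lemma gives
$\zeta_*\le w_\infty$, so $\rho_L\to\zeta_*$. For a single scheme that is
good to all loops and has $w_*=\zeta_*$, take a constant sequence. The case
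of equality in Schwarz's lemma gives $\zeta(\theta(w))=w$. This completes the
proof.

The new scheme needs no new Feynman rules. With $M_\pi$ held fixed, one
computes the series of Ref.~\cite{bos} in $\epsilon=M_K^2/M_\pi^2-1$,
substitutes
\begin{equation}
\epsilon=\frac{(s+1)^3}{4s^2(s+3)}-1
=4.640\,\zeta+15.08\,\zeta^2+36.71\,\zeta^3+\dots,
\end{equation}
and truncates in $\zeta$. A more symmetric choice is to fix the octet mean
$M_0=(M_\pi^3M_K^4M_\eta)^{1/8}=311.8$~MeV. As an example, the $SU(3)$
breaking part of the $\sqrt{m_q}$ correction of Caldi and Pagels \cite{cp} is
proportional to
\begin{equation}
M_K-M_\pi=M_0\,(2.320\,\zeta+1.262\,\zeta^2-0.270\,\zeta^3+0.945\,\zeta^4
+1.810\,\zeta^5+\dots).
\end{equation}
Table~\ref{t1} compares its partial sums in four expansions.

The scope of these results should be kept in mind. They concern the series in
$SU(3)$ breaking at each order of ChPT, and say nothing about the sum over all
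chiral orders. Octet mass splittings are treated as insertions; resumming
them would bring in the $\Sigma\to\Lambda\pi$ threshold. Optimality refers to
the asymptotic rate for arbitrary low-energy constants, and does not exclude
cancellations for particular values. For covariant baryons we have proved
(A)--(C) and $0.250\le\rho_L\le0.397$, but not the limit in (D). The first
order fit itself is unchanged, and Eq.~(\ref{ok}) is corrected at order
$\zeta^2$ with a coefficient that we have not determined.

In summary, the linear formula for the baryon magnetic moments is the first
order of an expansion that converges at every loop order for all positive
quark masses. A power series in $m_s$ about the pion mass does not have this
property, but the substitution (\ref{map}) turns it into a series that does.
Its sum reproduces the non-analytic terms of conventional ChPT. For heavy
baryons, multi-meson thresholds prevent any other scheme from converging at a
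better geometric rate at all loop orders.

\begin{thebibliography}{99}
\bibitem{cg} S.~Coleman and S.~L.~Glashow, Phys. Rev. Lett. {\bf 6}, 423
(1961).
\bibitem{okubo} S.~Okubo, Phys. Lett. {\bf 4}, 14 (1963).
\bibitem{bos} J.~W.~Bos, D.~Chang, S.~C.~Lee, Y.~C.~Lin and H.~H.~Shih,
hep-ph/9602251.
\bibitem{cp} D.~G.~Caldi and H.~Pagels, Phys. Rev. D {\bf 10}, 3739 (1974).
\bibitem{jlms} E.~Jenkins, M.~Luke, A.~V.~Manohar and M.~J.~Savage, Phys.
Lett. B {\bf 302}, 482 (1993).
\bibitem{ms} U.-G.~Mei{\ss}ner and S.~Steininger, Nucl. Phys. B {\bf 499},
349 (1997).
\bibitem{dhb} J.~F.~Donoghue, B.~R.~Holstein and B.~Borasoy, hep-ph/9804281.
\bibitem{geng} L.~S.~Geng, J.~Martin Camalich, L.~Alvarez-Ruso and
M.~J.~Vicente Vacas, arXiv:0805.1419.
\bibitem{xiao} Y.~Xiao, X.-L.~Ren, J.-X.~Lu, L.-S.~Geng and
U.-G.~Mei{\ss}ner, arXiv:1803.04251.
\bibitem{qcdsf} W.~Bietenholz {\em et al.}, arXiv:1102.5300, especially
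Sec.~5.3.
\bibitem{bick} J.~M.~Bickerton {\em et al.}, arXiv:1909.02521.
\bibitem{lutz} M.~F.~M.~Lutz, Y.~Heo and X.-Y.~Guo, arXiv:1801.06417.
\bibitem{lpv} T.~Ledwig, V.~Pascalutsa and M.~Vanderhaeghen,
arXiv:1004.3449.
\bibitem{nak} N.~Nakanishi, {\em Graph Theory and Feynman Integrals} (Gordon
and Breach, New York, 1971).
\bibitem{cosw} Y.-B.~Choe, J.~G.~Oxley, A.~D.~Sokal and D.~G.~Wagner, Adv.
Appl. Math. {\bf 32}, 88 (2004).
\bibitem{chaiken} S.~Chaiken, SIAM J. Alg. Disc. Meth. {\bf 3}, 319 (1982).
\bibitem{ku} T.~Kaneko and T.~Ueda, arXiv:0908.2897.
\bibitem{bfp} C.~Berkesch, J.~Forsg{\aa}rd and M.~Passare, arXiv:1103.6273.
\bibitem{cf} S.~Ciulli and J.~Fischer, Nucl. Phys. {\bf 24}, 465 (1961).
\bibitem{cd} O.~Costin and G.~V.~Dunne, arXiv:2009.01962.
\end{thebibliography}

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$N$ & $u$, $M=138$~MeV & $u$, $M=412$~MeV & $\zeta$, $M_\pi$ fixed
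& $\zeta$, $M_0$ fixed\\
\hline
1 & $2.29$ & $0.768$ & $0.356$ & $0.804$\\
2 & $-4.51$ & $0.854$ & $0.651$ & $0.978$\\
3 & $35.9$ & $0.910$ & $0.823$ & $0.963$\\
4 & $-264$ & $0.937$ & $0.915$ & $0.984$\\
5 & $2223$ & $0.955$ & $0.960$ & $0.999$\\
\hline
parameter & $15.8$ & $0.888$ & $0.397$ & $0.397$
\end{tabular}
\caption{Partial sums of $M_K-M_\pi$ through order $N$, divided by the exact
value. The columns marked $u$ are the Taylor series of result (B), and those
marked $\zeta$ use Eq.~(\ref{map}). The last row gives the expansion
parameter that holds for all terms at all loop orders.}
\label{t1}
\end{table}

\end{document}
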